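\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\Surv}{\mathcal S}
\newcommand{\Src}{\mathcal Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of survival and complete convergence\\
for a branching annihilating random walk}
\author{Claude}
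\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birkner, Callegaro, \v Cern\'y, Gantert and Oswald proved that a discrete-time
branching annihilating random walk on $\Z^d$ with offspring mean $\mu>1$
survives when its dispersal range is large, and that complete convergence holds
if also $\mu<e^2$. We give a short, self-contained proof of these results,
including the coupling in a linearly growing cone and the exponential decay of
correlations. It needs no coarse-graining and no result on oriented
percolation. A single count of walks on the original lattice shows that
space-time paths spend most of their time in well-populated regions, and all the
theorems follow from this fact.
\end{abstract}

\tableofcontents

\section{Introduction}

In a population with local competition, an extra individual can reduce the size
of the next generation. Such systems are not monotone, so the usual comparison
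arguments for survival and convergence to equilibrium do not apply directly. The
branching annihilating random walk (BARW) of Birkner, Callegaro, \v Cern\'y,
Gantert and Oswald~\cite{BCCGO} is a basic example. They treated it by two block
constructions. Our purpose is to obtain their theorems by a more elementary
argument.

The model has parameters $\mu>0$ and $R\in\N$. Write $\norm{\cdot}$ for the
maximum norm, $B_r(x)=\{y\in\Z^d:\norm{y-x}\le r\}$ and $V=(2R+1)^d$. In each
generation every particle is replaced by a Poisson($\mu$) number of children,
placed independently and uniformly in the box of radius $R$ around it. A child
is kept only if it is alone at its position. Let $\eta_n\in\{0,1\}^{\Z^d}$
describe generation $n$, and put
\[
  Kf(x)=\frac1V\sum_{y\in B_R(x)}f(y),\qquad u_n=K\eta_n,\qquad
  \varphi(w)=\mu we^{-\mu w}.
\]
Given $\eta_n$, the numbers of children arriving at the points $x\in\Z^d$ are
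independent and Poisson with means $\mu u_n(x)$. Hence the $\eta_{n+1}(x)$ are
conditionally independent Bernoulli variables with parameters $\varphi(u_n(x))$.
We call $u_n$ the local density, and we write
$\Surv=\{\eta_n\not\equiv0\text{ for all }n\}$.

\subsection{Main results}

The following statements contain Theorem~1.3, Corollary~1.4 and Theorems~1.5
and~1.6 of~\cite{BCCGO}. The extinction criterion of that paper is a separate
first moment bound, which we do not revisit.

\paragraph{Survival.}
Every supercritical offspring mean permits survival at long range.

\begin{theorem}\label{thm:survival}
For each $\mu>1$ there is $R_\mu$ such that, if $R\ge R_\mu$ and
$\eta_0\not\equiv0$, then $\P(\Surv)>0$ and, almost surely on $\Surv$,
\[
  \liminf_{n\to\infty}\frac1n\sum_{k=1}^n\eta_k(x)>0\qquad\text{for all }x\in\Z^d.
\]
In particular, the process survives locally with positive probability. One value
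of $R_\mu$ serves for all $\mu$ in a given compact subset of $(1,\infty)$.
\end{theorem}

\paragraph{Ergodicity and complete convergence.}
For $1<\mu<e^2$ the fixed point $\theta=\mu^{-1}\log\mu$ of $\varphi$ is
attracting. Let $\delta_{\mathbf 0}$ be the point mass at the empty
configuration.

\begin{theorem}\label{thm:convergence}
For each $\mu\in(1,e^2)$ there is $R'_\mu$ such that, for $R\ge R'_\mu$, the BARW
has exactly two extremal invariant laws, $\delta_{\mathbf 0}$ and $\nu$. The law
$\nu$ does not charge the empty configuration. It is invariant and ergodic under
translations, and its correlations decay exponentially. For every
$\eta_0\not\equiv0$, the law of $\eta_n$ given $\Surv$ converges weakly to $\nu$.
\end{theorem}

As in~\cite{BCCGO}, convergence is deduced from a coupling.

\begin{theorem}\label{thm:coupling}
Let $\mu\in(1,e^2)$ and $R\ge R'_\mu$. There is $v>0$ such that any two BARWs
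$\eta,\eta'$, with possibly random initial conditions, can be coupled as follows.
For each $x\in\Z^d$ there is a random time $T_x\in\N_0\cup\{\infty\}$, almost
surely finite on the event that both processes survive, such that
\[
  \eta_n(y)=\eta'_n(y)\qquad\text{whenever }n>T_x\text{ and }\norm{y-x}\le v(n-T_x).
\]
\end{theorem}

\subsection{Idea of the proof and possible generalisations}

The local density follows the recursion $u_{n+1}\approx K(\varphi\circ u_n)$,
except at \emph{defects}. The probability of a defect is exponentially small in
$V$, while a walk in space-time has only $3V$ choices per step. We can therefore
take a union bound over all walks on the original lattice: long walks meet few
well-separated defects.

In the absence of defects, a small bump of density reproduces itself and spreads.
If it fails to reach a site, there must be a walk rich in defects that blocks it.
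Together these facts show that \emph{every} long backward path in a cone sees a
substantial density most of the time (Proposition~\ref{prop:paths}). For a
constant path this gives survival. For $\mu<e^2$ it also shows that a
disagreement between two copies is contracted during most steps of its history,
and a first moment bound gives the coupling.

The formula for $\varphi$ plays little role. For any rule
$\varphi:[0,1]\to[0,1]$ with $\varphi(0)=0$, our proof of survival uses
only~\eqref{eq:ab}. The other two theorems use in addition only a Lipschitz bound
and the conclusion of Lemma~\ref{lem:ricker}.

\subsection{Discussion of related results}

Survival of a branching annihilating random walk in continuous time was proved by
Bramson and Gray~\cite{BG} with a contour argument. The proof in~\cite{BCCGO}
builds on the work of Birkner and Depperschmidt~\cite{BD} on logistic branching
random walks. For survival it uses a monotone auxiliary process and a first block
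construction. For the coupling it uses nested staircase profiles and a second
block construction, with blocks of duration of order $\log R$. It then invokes
domination by product measures~\cite{LSS}, a result on dry clusters going back
to~\cite{Dur}, and further properties of supercritical oriented percolation. The
later papers on this model, by Oswald~\cite{Osw} on ancestral lineages and by
Birkner, Callegaro and \v Cern\'y~\cite{BCC} on the spreading speed, also rely on
blocks and oriented percolation.

None of these constructions is needed below. Our only external tools are
Hoeffding's inequality, the Borel--Cantelli lemma, L\'evy's zero--one law and the
strong law for martingales with bounded increments.

Several ideas are borrowed. From~\cite{BCCGO,BD} we keep the coupling through
common uniform variables, the comparison of the density with an expanding
profile, and the one-step contraction of the expected disagreement. Compactly
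supported trigonometric subsolutions are classical in the theory of spreading
speeds; see~\cite{Wei}. Lemma~\ref{lem:barrier} adapts the path duality of
Lipschitz percolation, due to Dirr, Dondl, Grimmett, Holroyd and
Scheutzow~\cite{DDGHS}; see~\cite{GS} for another use in space-time. The
inequality behind Lemma~\ref{lem:ricker} is a classical criterion for global
stability of the Ricker map~\cite{FGV,Cull}. Proposition~\ref{prop:paths} has an
analogue for oriented percolation~\cite[Lemma~2.1(f)]{BCC}, and paths or chains
are combined with contours in a similar spirit in~\cite{dMP,HT}. The contribution
here is the direct argument that joins these ingredients.

\section{Preliminary results and tools}

\subsection{The coupling construction}

Let $U(x,n)$, $(x,n)\in\Z^d\times\Z$, be independent and uniform on $(0,1)$. All
copies of the BARW are built from these variables by
\begin{equation}\label{eq:flow}
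  \eta_{n+1}(x)=\ind\{U(x,n+1)\le\varphi(u_n(x))\}.
\end{equation}
Let $\F_n$ be generated by the initial conditions and by $U(\cdot,k)$, $k\le n$.
Initial conditions may be random, as long as $(U(\cdot,k))_{k\ge1}$ is
independent of $\F_0$. A \emph{site} is a point of $\Z^d\times\N_0$.

\subsection{A spreading profile}

Fix $\mu>1$. Since $\varphi$ is continuous and positive on $(0,1]$ and
$\varphi'(0)=\mu$, there are $a>1$ and $b\in(0,1)$ with
\begin{equation}\label{eq:ab}
  \varphi(w)\ge a\min(w,b)\qquad\text{for }w\in[0,1].
\end{equation}
One pair $a,b$ works for all $\mu\in[\mu_1,\mu_2]\subset(1,\infty)$, because then
$\varphi(w)\ge\mu_1we^{-\mu_2w}$. The next lemma is proved in
Section~\ref{sec:aux}.

\begin{lemma}\label{lem:profile}
There are $L\in\N$, $s\in(0,1/2]$ and $\eps_0>0$, depending only on $a,b,d$, with
the following property. For all large $R$ there is $g:\Z^d\to[0,b]$, with
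$g(0)=b$ and $g=0$ outside $B_{LR}(0)$, such that
\[
  a\,Kg(y+y')\ge g(y)+\eps_0\qquad\text{for }\norm y\le LR,\ \norm{y'}\le2sR.
\]
\end{lemma}

Fix $\eps\in(0,\eps_0]$. From now on, ``for large $R$'' refers to a threshold
that depends only on $d,a,b,\eps$ and the parameters fixed in the statement
concerned. It never depends on the initial condition. We assume $sR\ge1$ and put
$\ell=\lfloor sR\rfloor$, so that $sR/2\le\ell\le R/2$.

\begin{definition}
A site $(x,n)$ is \emph{dense} if $u_n(x+y)\ge g(y)$ for all $y\in\Z^d$. It is a
\emph{defect} if
\[
  |u_{n+1}(y)-K(\varphi\circ u_n)(y)|>\eps\qquad\text{for some }y\in B_{(L+1)R}(x).
\]
It is \emph{good} if it is dense and not a defect.
\end{definition}

At a dense site, $u_n(x)\ge b$. Moreover,
\begin{equation}\label{eq:spread}
  (x,n)\text{ good and }\norm{x'-x}\le2\ell\quad\Longrightarrow\quad
  (x',n+1)\text{ dense}.
\end{equation}
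Indeed, $\varphi\circ u_n\ge a\,g(\cdot-x)$ by~\eqref{eq:ab}. For
$\norm y\le LR$ we have $x'+y\in B_{(L+1)R}(x)$, and so
$u_{n+1}(x'+y)\ge a\,Kg(y+x'-x)-\eps\ge g(y)$.

\subsection{Concentration and heavy walks}

A \emph{walk} of length $r$ is a sequence of $r$ sites in which consecutive sites
differ by at most $R$ in space and by at most $1$ in time. Repetitions are
allowed. A set of sites is \emph{separated} if any two of its elements with the
same time coordinate are more than $2(L+2)R$ apart. A walk of length $r$ is
\emph{$\alpha$-heavy} if it visits a separated set of at least $\alpha r$
defects.

\begin{lemma}\label{lem:heavy}
Fix $\alpha>0$. For large $R$, all $x\in\Z^d$, all $0\le t\le n$ and all
$h\ge1$,
\[
  \P\big(\text{some $\alpha$-heavy walk of length $\ge h$ starts at $(x,n)$ and
  stays at times $\ge t$}\mid\F_t\big)\le2^{-h}.
\]
\end{lemma}

\begin{proof}
Hoeffding's inequality~\cite{Hoe} says that an average of $V$ independent
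$[0,1]$-valued variables deviates from its mean by more than $\eps$ with
probability at most $2e^{-2\eps^2V}$. Given $\F_k$, the density $u_{k+1}(y)$ is
such an average, with mean $K(\varphi\circ u_k)(y)$. Thus
\[
  \P\big((z,k)\text{ is a defect}\mid\F_k\big)\le q:=2(L+1)^dVe^{-2\eps^2V}.
\]
This event is determined by $\eta_k$ and by $U(y,k+1)$, $y\in B_{(L+2)R}(z)$. So
for separated sites at time $k$ these events are independent given $\F_k$. Now
let $A$ be a finite separated set of sites at times $\ge t$. Conditioning layer
by layer, starting from the latest, shows that $A$ consists of defects with
probability at most $q^{|A|}$, given $\F_t$.

At most $(3V)^r$ walks of length $r$ start at $(x,n)$, and the sites of each have
at most $2^r$ subsets. For large $R$ we have $6Vq^\alpha\le1/4$. The probability
in the lemma is then at most $\sum_{r\ge h}4^{-r}\le2^{-h}$.
\end{proof}

\section{Survival for large \texorpdfstring{$R$}{R}: proof of
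Theorem~\ref{thm:survival}}\label{sec:survival}

Put $\Delta=\lceil5(L+2)/s\rceil$, so that $\Delta\ell>2(L+2)R$, and let
$\alpha_0=1/(3\Delta)$.

\begin{definition}
A \emph{barrier} is an $\alpha_0$-heavy walk. A dense site $(z,t)$ is a
\emph{source} if no barrier starting at $(z,t)$ stays at times $\ge t$. We write
$\Src$ for the event that there is a source.
\end{definition}

\begin{lemma}\label{lem:source}
For large $R$ we have $\Surv\subset\Src$ almost surely, and $\P(\Src)>0$ if
$\eta_0\not\equiv0$.
\end{lemma}

\begin{proof}
On $\{\eta_n\not\equiv0\}$, let $z$ be the first occupied point in a fixed
enumeration of $\Z^d$. Suppose that $U(y,n+i)\le a\min(1/V,b)$ for all
$1\le i\le L+1$ and $y\in B_{iR}(z)$. Given $\F_n$, this has a probability $p>0$
that does not depend on $n$ or $\eta_n$. By~\eqref{eq:ab} and induction,
$\eta_{n+i}\equiv1$ on $B_{iR}(z)$ for these $i$, so $(z,n+L+1)$ is dense. Given
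$\F_{n+L+1}$, this site is then a source with probability at least $1/2$, by
Lemma~\ref{lem:heavy} with $h=1$. Hence
\[
  \P(\Src\mid\F_n)\ge p/2\qquad\text{on }\{\eta_n\not\equiv0\}.
\]
Taking $n=0$ gives the second claim. The first follows from L\'evy's zero--one
law, by which $\P(\Src\mid\F_n)\to\ind_\Src$ almost surely.
\end{proof}

The next lemma is deterministic. It says that only a barrier can prevent a site
from being good.

\begin{lemma}\label{lem:barrier}
Let $(x,n)$ be a site that is not good. Assume that
\begin{itemize}
\item[(a)] $\eta_0\equiv1$, or
\item[(b)] there is a source $(z,t)$ with $\norm{x-z}\le(n-t)\ell$.
\end{itemize}
Then some barrier starts at $(x,n)$ and stays at times $\le n$.
\end{lemma}

\begin{proof}
In case (a) put $(z,t)=(x,0)$. In both cases choose $z=z_t,z_{t+1},\dots,z_n=x$
in $\Z^d$ with increments of norm at most $\ell$. With $e_1$ the first unit
vector, consider the sites
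\[
  [j,k]:=(z_k+j\ell e_1,\,k),\qquad j\ge0,\quad t\le k\le n.
\]
We allow two kinds of moves within this set. A \emph{right move}
$[j,k]\to[j+1,k]$ is allowed if $[j,k]$ is a defect. A \emph{left move}
$[j,k]\to[j-1,k\pm1]$ is always allowed. Let $F(k)\in\N_0\cup\{\infty\}$ be the
supremum of those $j$ for which $[j,k]$ can be reached by moves from the set
$\{[0,k']:t\le k'\le n\}$. We claim that
\begin{equation}\label{eq:claim}
  \text{if $F(k)>0$, then a barrier starts at $[0,k]$ and stays at times in $[t,n]$.}
\end{equation}
To see this, take a shortest sequence of moves leading from some $[0,k']$ to some
$[j,k]$ with $j\ge1$. It has $p\ge1$ right moves and $p-j$ left moves. It repeats
no site, so its right moves leave from $p$ distinct defects. At least $p/\Delta$
of these have the same first index modulo $\Delta$, and they form a separated
set. Append the $j$ steps $[j,k]\to[j-1,k]\to\dots\to[0,k]$ and reverse the
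order. All steps have spatial size at most $2\ell\le R$, so the result is a walk.
Its length is $2p+1\le3p$, so it is a barrier. This proves~\eqref{eq:claim}.

Since $(x,n)=[0,n]$, it remains to rule out $F(n)=0$. Assume $F(n)=0$. The left
moves give $F(k\pm1)\ge F(k)-1$, so $F$ is finite and $|F(k+1)-F(k)|\le1$. Thus
consecutive sites of the sequence $[F(k),k]$, $t\le k\le n$, are at spatial
distance at most $2\ell$. None of them is a defect, since otherwise a right move
would contradict the definition of $F$. The first of them is dense. In case (a)
this is because all sites at time $0$ are dense. In case (b) it is because
$F(t)=0$, by~\eqref{eq:claim} and the definition of a source.
By~\eqref{eq:spread} and induction, all of them are good. The last one is
$(x,n)$, a contradiction.
\end{proof}

We now come to the main estimate. Fix $m\in\N_0$. Call a site $(x,n)$ with
$n\ge m$ \emph{safe} if $(y,n-i)$ is good whenever $0\le i\le m$ and
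$\norm{y-x}\le iR$. For $h\ge1$ and $n\ge h+m$ define
\[
  N_h(x,n)=\max\#\{k:n-h<k\le n,\ (x_k,k)\text{ is not safe}\},
\]
where the maximum is over all \emph{paths} $(x_k)_{n-h<k\le n}$ with $x_n=x$ and
increments of norm at most $R$. Finally, let $h_n=\lceil sn/8\rceil$.

\begin{proposition}\label{prop:paths}
Fix $m\in\N_0$ and $\gamma\in(0,1)$. For large $R$ the following hold.
\begin{itemize}
\item[(a)] If $\eta_0\equiv1$, then $\P(N_h(x,n)\ge\gamma h)\le2^{-h}$ for all
$x$, all $h\ge1$ and all $n\ge h+m$.
\item[(b)] For any initial condition, almost surely on $\Src$, we have
$N_{h_n}(x,n)<\gamma h_n$ for all large $n$ and all $\norm x\le n\ell/2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\alpha=\alpha_0\gamma/(3(m+1))$. Suppose that $N_h(x,n)\ge\gamma h$, and
that Lemma~\ref{lem:barrier} applies to every site that is not good in
\begin{equation}\label{eq:region}
  \{(y,k):\norm{y-x}\le(h+m)R,\ n-h-m<k\le n\}.
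\end{equation}
We show that an $\alpha$-heavy walk of length at least $h$ starts at $(x,n)$.

Follow a maximising path backwards in time from $(x,n)$. At the first unsafe site
$(x_k,k)$, make a detour. Go back in at most $m$ steps to a site that is not
good, run along its barrier, and return to $(x_k,k)$ the same way. If the barrier
has length $r$, the detour adds at most $2(m+r)$ steps and stays in the time
interval $(k-m-r,k]$. Continue along the path, make the next detour at the first
unsafe site with time at most $k-m-r$, and so on until the path ends.

Let $r_1,r_2,\dots$ be the lengths of the barriers used, and let
$J=\sum_i(m+r_i)$. The time intervals of the detours cover the times of all
unsafe sites on the path, so $J\ge\gamma h$. The length of the whole walk
therefore lies between $h$ and $h+2J\le3J/\gamma$. The intervals are disjoint, so
the separated sets of defects of the individual barriers together form one
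separated set. Its size is at least $\alpha_0\sum_ir_i\ge\alpha_0J/(m+1)$. Hence
the walk is $\alpha$-heavy.

Part (a) now follows from Lemmas~\ref{lem:barrier}(a) and~\ref{lem:heavy}.

For (b), note that $\sum_n(n\ell+1)^d2^{-h_n}<\infty$. By Lemma~\ref{lem:heavy}
and Borel--Cantelli, almost surely for all large $n$, no $\alpha$-heavy walk of
length at least $h_n$ starts in $B_{n\ell/2}(0)\times\{n\}$. On $\Src$, fix a
source $(z,t)$. If $\norm x\le n\ell/2$ and $(y,k)$ lies in~\eqref{eq:region}
with $h=h_n$, then
\[
  (k-t)\ell-\norm{y-z}\ \ge\ \frac{n\ell}2-h_n(R+\ell)-O(1)\ \ge\ \frac{n\ell}8-O(1).
\]
Here we used $s(R+\ell)\le3\ell$, and the $O(1)$ terms do not depend on $n,x,y$
or $k$. So for large $n$, Lemma~\ref{lem:barrier}(b) applies
throughout~\eqref{eq:region}, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:survival}]
Take $\eps=\eps_0$, $m=0$ and $\gamma=1/2$, and apply
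Proposition~\ref{prop:paths}(b) to the constant path at $x$. Almost surely on
$\Src$, for all large $n$, the site $(x,k)$ is good for at least $sn/16$ times
$k\le n$. At these times $\varphi(u_k(x))\ge ab$. The sums
$\sum_{k\le n}\big(\eta_{k+1}(x)-\varphi(u_k(x))\big)$ form a martingale with
bounded increments, so they are $o(n)$ almost surely. Hence the lower limit in
the theorem is at least $abs/16$ almost surely on $\Src$. Together with
Lemma~\ref{lem:source}, this shows that $\Src=\Surv$ almost surely and that
$\P(\Surv)>0$. The threshold for $R$ depends on $\mu$ only through $a$ and $b$,
which gives the last assertion.
\end{proof}

\section{Complete convergence}

Throughout this section $\mu\in(1,e^2)$. The following lemma is proved in
Section~\ref{sec:aux}.

\begin{lemma}\label{lem:ricker}
There are $\kappa\in(0,1)$ and $\rho>0$ such that
\[
  |\varphi(w)-\theta|\le\kappa|w-\theta|\quad\text{for }w\in[b,1],\qquad
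  |\varphi'(w)|\le\kappa\quad\text{for }|w-\theta|\le\rho.
\]
\end{lemma}

Note also that $|\varphi'(w)|=\mu|1-\mu w|e^{-\mu w}\le\mu$ for $w\ge0$. Put
$\lambda=\mu/\kappa>1$, and choose the parameters $m,\eps,\gamma$ of the previous
sections so that
\[
  \kappa^m\le\rho/2,\qquad \eps\le(1-\kappa)\rho/2,\qquad
  \beta:=\kappa\lambda^{2\gamma}<1.
\]
Let $R'_\mu\ge R_\mu$ be so large that Lemma~\ref{lem:source} and
Proposition~\ref{prop:paths} hold with these parameters for all $R\ge R'_\mu$,
and fix such an $R$.

\begin{lemma}\label{lem:safe}
If $(x,n)$ is safe, then $|u_n(x)-\theta|\le\rho$.
\end{lemma}

\begin{proof}
Let $d_i=\max\{|u_{n-i}(y)-\theta|:\norm{y-x}\le iR\}$ for $0\le i\le m$. The
sites that enter $d_{i+1}$ are good, so they have density at least $b$ and are
not defects. Lemma~\ref{lem:ricker} gives $d_i\le\kappa d_{i+1}+\eps$ for $i<m$.
Since $d_m\le1$, we obtain $d_0\le\kappa^m+\eps/(1-\kappa)\le\rho$.
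\end{proof}

\subsection{Coupling: proof of Theorem~\ref{thm:coupling}}

Let $\eta$ and $\eta'$ both evolve by~\eqref{eq:flow}. A prime marks objects
defined from $\eta'$.

\begin{lemma}\label{lem:disagree}
For all $x\in\Z^d$, $h\ge1$ and $n\ge h+m$,
\[
  \P\big(\eta_{n+1}(x)\ne\eta'_{n+1}(x),\ N_h(x,n)<\gamma h,\
  N'_h(x,n)<\gamma h\big)\le\beta^h.
\]
\end{lemma}

\begin{proof}
Let $D_k=|\eta_k-\eta'_k|$. Put $I_k(y)=0$ if both $u_k(y)$ and $u'_k(y)$ are
within $\rho$ of $\theta$, and $I_k(y)=1$ otherwise. By~\eqref{eq:flow} and the
two bounds on $\varphi'$,
\begin{equation}\label{eq:onestep}
  \E[D_{k+1}(y)\mid\F_k]=|\varphi(u_k(y))-\varphi(u'_k(y))|
  \le\kappa\lambda^{I_k(y)}KD_k(y).
\end{equation}
We absorb the factors $\lambda$ in a weight. Starting from $M_{n-h+1}\equiv0$,
define
\[
  M_{k+1}(y)=I_k(y)+\max_{y'\in B_R(y)}M_k(y'),\qquad
  W_k(y)=D_k(y)\lambda^{-M_k(y)}.
\]
As $M_{k+1}$ is $\F_k$-measurable, \eqref{eq:onestep} gives
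$\E[W_{k+1}(y)\mid\F_k]\le\kappa\,KW_k(y)$. Since $W_{n-h+1}\le1$, it follows
that $\E W_{n+1}(x)\le\kappa^h$.

Now $M_{n+1}(x)$ is the maximum of $\sum_{n-h<k\le n}I_k(x_k)$ over paths with
$x_n=x$. By Lemma~\ref{lem:safe}, it is at most $N_h(x,n)+N'_h(x,n)$. So
$W_{n+1}(x)\ge\lambda^{-2\gamma h}$ on the event in the statement, and Markov's
inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
With $h=h_n$, the bound of Lemma~\ref{lem:disagree} is summable over all $(x,n)$
with $n\ge h_n+m$ and $\norm x\le n\ell/2$. Apply Borel--Cantelli, and apply
Lemma~\ref{lem:source} and Proposition~\ref{prop:paths}(b) to both processes.
Almost surely on $\Surv\cap\Surv'$, there is then $n_0$ such that
\[
  \eta_{n+1}=\eta'_{n+1}\quad\text{on }B_{n\ell/2}(0)\qquad\text{for all }n\ge n_0.
\]
The theorem holds with $v=\ell/2$ and $T_x=n_0+1+\lceil\norm x/v\rceil$, where we
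set $T_x=\infty$ if there is no such $n_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convergence}}

\emph{Construction of $\nu$.}
For $t\in\Z$, let $(\xi^t_n)_{n\ge t}$ evolve by~\eqref{eq:flow} from
$\xi^t_t\equiv1$. Let $t'\le t$ and $h=n-t-m\ge1$. Apply
Proposition~\ref{prop:paths}(a) to each of $\xi^t$ and $\xi^{t'}$, and
Lemma~\ref{lem:disagree} to the pair, with the obvious time shifts. This gives
\[
  \P\big(\xi^t_{n+1}(x)\ne\xi^{t'}_{n+1}(x)\big)\le2\cdot2^{-h}+\beta^h.
\]
By Borel--Cantelli, $\xi_n(x)=\lim_{t\to-\infty}\xi^t_n(x)$ exists almost surely,
and there are $C,c>0$ with
\begin{equation}\label{eq:approx}
  \P\big(\xi_n(x)\ne\xi^t_n(x)\big)\le Ce^{-c(n-t)}\qquad
  \text{for all $x$ and all $n\ge t$}.
\end{equation}
The field $\xi$ is stationary in space and time, $\xi_n$ is $\F_n$-measurable,
and $\xi$ obeys~\eqref{eq:flow} because that rule has finite range. So the law
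$\nu$ of $\xi_0$ is invariant for the BARW and invariant under translations.

\medskip
\emph{Correlations.}
Let $f$ and $f'$ be bounded by $1$ in absolute value and depend only on the
coordinates in finite sets $A$ and $A'$, respectively. The variable
$\xi^{-k}_0(x)$ is a function of the $U(y,\cdot)$ with $y\in B_{kR}(x)$. Hence
$f(\xi^{-k}_0)$ and $f'(\xi^{-k}_0)$ are independent if $\dist(A,A')>2kR$. In
that case~\eqref{eq:approx} yields
\[
  |\Cov_\nu(f,f')|\le4C(|A|+|A'|)e^{-ck}.
\]
Thus correlations decay exponentially, and $\nu$ is mixing, hence ergodic, under
translations. Since $\xi^0_k$ is independent of $\xi_0$, the same bound holds for
the temporal correlation $\Cov(f(\xi_0),f'(\xi_k))$, for any $A$ and $A'$.

\medskip
\emph{Non-triviality.}
By Theorem~\ref{thm:survival}, with positive probability $\xi^0_n(0)=1$ for
infinitely many $n$. By~\eqref{eq:approx} and Borel--Cantelli, the same is true
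of $\xi_n(0)$. So $\nu\ne\delta_{\mathbf 0}$, and by ergodicity $\nu$ does not
charge the empty configuration. In particular, $\xi$ survives almost surely.

\medskip
\emph{Convergence.}
Let $\eta_0$ be arbitrary, possibly random, and let $f$ depend on finitely many
coordinates. The event $\Surv_t=\{\eta_t\not\equiv0\}$ is independent of $\xi^t$.
Using~\eqref{eq:approx} twice, we get for fixed $t$ and $n\to\infty$
\[
  \E[f(\xi_n)\ind_{\Surv_t}]=\P(\Surv_t)\,\E f(\xi^t_n)+o(1)
  =\P(\Surv_t)\,\nu(f)+o(1).
\]
Since $\Surv_t\downarrow\Surv$, it follows that
$\E[f(\xi_n)\ind_\Surv]\to\P(\Surv)\nu(f)$. The proof of
Theorem~\ref{thm:coupling}, applied with $\eta'=\xi$, shows that
$f(\eta_n)=f(\xi_n)$ for all large $n$, almost surely on $\Surv$. Therefore
\[
  \E[f(\eta_n)\ind_\Surv]\longrightarrow\P(\Surv)\,\nu(f).
\]
If $\eta_0\not\equiv0$, then $\P(\Surv)>0$, and this is the asserted conditional
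convergence. Without conditioning, the law of $\eta_n$ converges to
$\P(\Surv)\nu+\P(\Surv^c)\delta_{\mathbf 0}$. Taking $\eta_0$ with an invariant
law shows that every invariant law is a mixture of $\nu$ and
$\delta_{\mathbf 0}$. So these two are exactly the extremal ones.\qed

\section{Auxiliary results}\label{sec:aux}

Two facts from calculus remain to be checked.

\subsection{Proof of Lemma~\ref{lem:profile}}

Choose $L\in\N$ so large that $\omega=\pi/(2L)$ satisfies
$a(\omega^{-1}\sin\omega)^d>1$. For $t\in\mathbb R$ and $y\in\mathbb R^d$ put
\[
  \chi(t)=\cos(\omega t)\,\ind\{|t|\le L\},\qquad G(y)=b\prod_{i=1}^d\chi(y_i),\qquad
  \bar G(y)=2^{-d}\int_{[-1,1]^d}G(y+w)\,dw.
\]
We have $\chi(t)\ge\cos(\omega t)$ for $|t|\le L+1$. So for $|t|\le L$, the mean
of $\chi$ over $[t-1,t+1]$ is at least $\omega^{-1}\sin(\omega)\,\chi(t)$. This
mean is also strictly positive. Hence $a\bar G>G$ on the closed cube $[-L,L]^d$.
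By compactness and continuity, there are $s\in(0,1/2]$ and $\eps_0>0$ with
\[
  a\bar G(y+y')\ge G(y)+2\eps_0\qquad\text{for }\norm y\le L,\ \norm{y'}\le2s.
\]
Set $g(x)=G(x/R)$ for $x\in\Z^d$. Then $Kg(x)$ is a Riemann sum for
$\bar G(x/R)$. Since $G$ is Lipschitz, the two differ by at most $\eps_0/a$ for
large $R$, uniformly in $x$.\qed

\subsection{Proof of Lemma~\ref{lem:ricker}}

Let $\tau=\log\mu\in(0,2)$, and write $w=\theta(1+y)$ with $y>-1$, $y\ne0$. Then
$\varphi(w)/\theta=(1+y)e^{-\tau y}$. We claim that this number lies strictly
between $1-y$ and $1+y$. For $y\ge1$ this is clear. For $|y|<1$, the number
$\log\frac{1+y}{1-y}$ has the sign of $y$ and modulus greater than $2|y|$. So
$\tau y$ lies strictly between $0$ and $\log\frac{1+y}{1-y}$, which is the claim.

Thus $|\varphi(w)-\theta|/|w-\theta|<1$ for all $w>0$ with $w\ne\theta$. This
ratio extends continuously to $w=\theta$, with value
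$|\varphi'(\theta)|=|1-\tau|<1$. Take $\kappa<1$ larger than both $|1-\tau|$ and
the maximum of the ratio on $[b,1]$. The existence of $\rho$ follows from the
continuity of $\varphi'$.\qed

\section{Open questions}

The argument does not enlarge the known parameter ranges, and it leaves two
natural questions untouched.

\begin{itemize}
\item Proposition~\ref{prop:paths} holds for every $\mu>1$, but
Lemma~\ref{lem:ricker} fails for $\mu\ge e^2$. Does complete convergence hold at
$\mu=e^2$ for large $R$, and what replaces it beyond this value?
\item The speed $v$ obtained here is of order $R$, with a constant that we have
not tried to optimise. In dimension one, does the coupled region grow at the
spreading speed of the population, whose existence is proved in~\cite{BCC}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BCC}
M.~Birkner, A.~Callegaro and J.~\v Cern\'y.
Linear spreading speed in non-monotone population models.
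arXiv:2607.08914 (2026).

\bibitem{BCCGO}
M.~Birkner, A.~Callegaro, J.~\v Cern\'y, N.~Gantert and P.~Oswald.
Survival and complete convergence for a branching annihilating random walk.
\emph{Ann. Appl. Probab.} \textbf{34} (2024), 5737--5768. arXiv:2304.09127.

\bibitem{BD}
M.~Birkner and A.~Depperschmidt.
Survival and complete convergence for a spatial branching system with local
regulation.
\emph{Ann. Appl. Probab.} \textbf{17} (2007), 1777--1807.

\bibitem{BG}
M.~Bramson and L.~Gray.
The survival of branching annihilating random walk.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{68} (1985), 447--460.

\bibitem{Cull}
P.~Cull.
Population models: stability in one dimension.
\emph{Bull. Math. Biol.} \textbf{69} (2007), 989--1017.

\bibitem{dMP}
A.~de~Maere and L.~Ponselet.
Exponential decay of correlations for strongly coupled Toom probabilistic
cellular automata. arXiv:1110.1540 (2011).

\bibitem{DDGHS}
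N.~Dirr, P.~W. Dondl, G.~R. Grimmett, A.~E. Holroyd and M.~Scheutzow.
Lipschitz percolation.
\emph{Electron. Commun. Probab.} \textbf{15} (2010), 14--21. arXiv:0911.3384.

\bibitem{Dur}
R.~Durrett.
Multicolor particle systems with large threshold and range.
\emph{J. Theoret. Probab.} \textbf{5} (1992), 127--152.

\bibitem{FGV}
M.~E. Fisher, B.~S. Goh and T.~L. Vincent.
Some stability conditions for discrete-time single species models.
\emph{Bull. Math. Biol.} \textbf{41} (1979), 861--875.

\bibitem{GS}
P.~Gracar and A.~Stauffer.
Multi-scale Lipschitz percolation of increasing events for Poisson random walks.
arXiv:1702.08748 (2017).

\bibitem{HT}
I.~Hartarsky and F.~Toninelli.
Kinetically constrained models out of equilibrium.
arXiv:2212.08437 (2022).

\bibitem{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

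\bibitem{LSS}
T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey.
Domination by product measures.
\emph{Ann. Probab.} \textbf{25} (1997), 71--95.

\bibitem{Osw}
P.~Oswald.
Ancestral lineages for a branching annihilating random walk.
arXiv:2403.19483 (2024).

\bibitem{Wei}
H.~F. Weinberger.
Long-time behavior of a class of biological models.
\emph{SIAM J. Math. Anal.} \textbf{13} (1982), 353--396.

\end{thebibliography}

\end{document}
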